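\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\trans}[1]{\xrightarrow{#1}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\multiset}[1]{\Lbag#1\Rbag}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\Pop}{\mathrm{Pop}}
\newcommand{\Con}{\mathit{Con}}
\newcommand{\Esc}{\mathit{Esc}}
\newcommand{\Bottom}{\mathit{Bot}}
\newcommand{\Core}{\mathit{Core}}
\newcommand{\ACK}{\textsf{ACKERMANN}}
\newcommand{\PSPACE}{\textsf{PSPACE}}

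\title{The Complexity of Verifying Queued-Transmission Protocols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Population protocols are a model of computation by anonymous finite-state agents, which must agree on whether their initial configuration satisfies a predicate. Angluin et al.\ [Distributed Computing, 2007] defined six variants of the model, differing in how agents communicate. Esparza, Jaax, Raskin and Weil-Kennedy [Distributed Computing, 2021] studied the problem of checking that a protocol computes a given predicate. They obtained algorithms for five of the variants, and left decidability open for the sixth, queued transmission, whose fair executions need not reach a bottom configuration. We show that the problem is decidable and \ACK-complete, for one input as well as for all inputs. So is the well-specification problem. The upper bounds follow from a theorem on arbitrary Petri nets: for every Presburger set $B$, one can compute a Presburger set that is reachable from exactly those configurations from which some fair execution visits $B$ infinitely often.
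\end{abstract}

\section{Introduction}

Population protocols \cite{AADFP06} describe computation in a crowd of anonymous finite-state agents. The agents start in states that encode an input, interact in an order they do not control, and must eventually agree on the value of a predicate of the input. The only assumption on the order of interactions is \emph{fairness}: a configuration that remains reachable forever is visited again and again.

Angluin, Aspnes, Eisenstat and Ruppert \cite{AAER07} compared the standard two-way model (PP) with five one-way models: immediate and delayed observation (IO, DO), and immediate, delayed and queued transmission (IT, DT, QT). In the queued model agents post messages to a common pool, and the state of an agent determines which messages it is willing to take from the pool. It is the only one of the five that computes all Presburger predicates.

The \emph{correctness problem} asks whether a given protocol computes a given predicate. Esparza, Ganty, Leroux and Majumdar \cite{EGLM17} proved it decidable for PP. Esparza, Jaax, Raskin and Weil-Kennedy \cite{EJRW21} then examined all one-way models. They showed that the problem is \PSPACE-complete for IO, $\Pi_2^p$-complete for DO, and at least as hard as Petri net reachability for the transmission models. They also proved decidability for a general class of protocols that includes IT and DT, under the hypothesis that the protocol is \emph{well-behaved}, meaning that every fair execution reaches a bottom strongly connected component of the configuration graph. QT protocols violate this hypothesis, and the decidability of their correctness and well-specification problems was left open. To our knowledge it has remained open, even for a single input.

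The difficulty is that a QT protocol can fill the pool with messages it will never be able to remove. In such an execution every configuration eventually becomes unreachable, and so the execution is fair for a vacuous reason. We call these executions \emph{escaping}. Whether an execution escapes depends not only on the steps it takes, but also on all the continuations it does not take. A verification algorithm must distinguish growth of the pool that can be undone from growth that cannot.

In this paper we show how to do this. Our main result settles the open question, with matching bounds.

\begin{theorem}\label{thm:main}
The correctness, single-instance correctness, and well-specification problems for queued-transmission protocols are decidable and \ACK-complete.
\end{theorem}

The upper bound holds for every protocol whose steps are those of a Petri net and whose input and output conventions are Presburger-definable. In particular, the hypothesis of well-behavedness can be removed from the general decidability theorem of \cite{EJRW21}. Table~\ref{tab} shows the resulting classification, in which every entry is now a completeness result. The new row is the one for QT. The other \ACK\ entries already follow by combining \cite{EGLM17,EJRW21} with later results on Petri nets \cite{CO21,Ler21,JL24}; see also \cite{Esp21}.

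\begin{table}[ht]
\caption{Complexity of correctness. Only the lower bounds were known for the bold entries.}\label{tab}
\begin{center}
\begin{tabular}{|l|l|l|}
\hline
\textbf{Model} & \textbf{Single input} & \textbf{All inputs}\\ \hline
Delayed observation & $\Pi_2^p$-complete & $\Pi_2^p$-complete\\
Immediate observation & \PSPACE-complete & \PSPACE-complete\\ \hline
Immediate transmission & \PSPACE-complete & \ACK-complete\\
Delayed transmission & \ACK-complete & \ACK-complete\\
Queued transmission & \textbf{\ACK-complete} & \textbf{\ACK-complete}\\ \hline
Two-way & \PSPACE-complete & \ACK-complete\\ \hline
\end{tabular}
\end{center}
\end{table}

The paper is organized as follows. Section~\ref{sec:models} introduces the models and the known results we use. Section~\ref{sec:lasso} shows that it suffices to consider escaping executions that repeat one loop forever. Section~\ref{sec:drain}, the technical heart of the paper, shows that if the growth caused by such a loop can be undone, then this has a finite witness of bounded length. Section~\ref{sec:core} deduces that the configurations at which these loops start form a computable union of cubes. Section~\ref{sec:complexity} proves Theorem~\ref{thm:main}, and Section~\ref{sec:related} discusses related work.

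\section{Protocol Models}\label{sec:models}

We recall Petri nets (Section~\ref{sec:nets}), define protocols and their verification problems (Section~\ref{sec:protocols}), and state the results we take from the literature (Section~\ref{sec:known}).

\subsection{Petri nets and fair executions}\label{sec:nets}

A \emph{configuration} is a vector of $\N^d$, and an \emph{$\omega$-configuration} is a vector of $(\N\cup\{\omega\})^d$, where $z<\omega$ and $\omega+z=\omega$ for all $z\in\Z$. Vectors are compared componentwise. We write $\supp(u)$ for the set of nonzero coordinates of $u$, and $\norm{u}$ for the largest absolute value of a finite entry ($0$ if there is none). For an $\omega$-configuration $\mu$, we let $\Omega(\mu)$ be the set of coordinates with entry $\omega$. Given $\Delta\in\N^d$, we let $\mu+\omega\Delta$ be the result of putting $\omega$ on all coordinates of $\supp(\Delta)$.

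A \emph{Petri net} $\NN$ of dimension $d\geq1$ is a finite set $T$ of \emph{transitions} $t=(t^-,t^+)\in\N^d\times\N^d$. Its size $|\NN|$ is the sum of $d$, $|T|$, and the largest entry of a transition. The \emph{effect} of $t$ is $\eff(t)=t^+-t^-$. If $\mu\geq t^-$, then $t$ is \emph{enabled} at $\mu$, and we write $\mu\trans{t}\mu+\eff(t)$. These notions extend to words $w\in T^*$, and $\trans{*}$ denotes reachability. A word enabled at $\mu$ is enabled at every $\mu'\geq\mu$. Further, since a step needs and removes at most $|\NN|$ units of each coordinate, we have:
\begin{equation}\label{eq:finite}
\parbox{0.85\textwidth}{A word $w$ enabled at $\mu$ is enabled at every $\mu'$ that agrees with $\mu$ outside $\Omega(\mu)$ and whose entries on $\Omega(\mu)$ are at least $|\NN|\cdot|w|$.}
\end{equation}

An \emph{execution} is an infinite sequence $C_0,C_1,\ldots$ of configurations such that, for every $i$, either $C_{i+1}=C_i$ or $C_i\trans{t}C_{i+1}$ for some $t$. Its \emph{limit} is the set of configurations reachable from infinitely many, or equivalently from all, of the $C_i$. The execution is \emph{fair} if it visits every configuration of its limit infinitely often. This is the condition of \cite{AAER07,EJRW21}. A configuration $C$ is a \emph{bottom configuration} if $C\trans{*}C'$ implies $C'\trans{*}C$. We let $\Bottom$ denote the set of bottom configurations.

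A \emph{linear set} has the form $A+L$, where $A\in\N^d$ and $L=\N z_1+\cdots+\N z_s$ is a finitely generated submonoid of $\N^d$. The subsets of $\N^d$ definable in Presburger arithmetic are the finite unions of linear sets, and a formula can be converted into such a union in elementary time (see \cite{Haase18}).

\subsection{Protocols and their verification problems}\label{sec:protocols}

Given a finite alphabet $\Sigma$, an \emph{input} is a multiset over $\Sigma$ with at least two elements. The set of inputs is denoted $\Pop(\Sigma)$.

\begin{definition}
A \emph{Petri protocol} consists of a Petri net of some dimension $d$, an input function $I\colon\Pop(\Sigma)\to\N^d$, and disjoint sets $\Con_0,\Con_1\subseteq\N^d$. The graph of $I$ and the two sets are given by Presburger formulas.
\end{definition}

An execution \emph{converges to} $b\in\{0,1\}$ if all but finitely many of its configurations lie in $\Con_b$. The protocol \emph{outputs} $b$ on the input $v$ if all fair executions from $I(v)$ converge to $b$. We consider three problems.
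\begin{itemize}
\item \emph{Correctness}: given a protocol and a Presburger predicate $\varphi\colon\Pop(\Sigma)\to\{0,1\}$, does the protocol \emph{compute} $\varphi$, that is, output $\varphi(v)$ on every input $v$?
\item \emph{Single-instance correctness}: given a protocol, $v$ and $b$, does it output $b$ on $v$?
\item \emph{Well-specification}: given a protocol, does it output some value on every input?
\end{itemize}
In \cite{EJRW21} the predicate is quantifier-free. Our bounds hold with or without this restriction.

\begin{definition}[\cite{AAER07}]
A \emph{queued-transmission protocol} has finite sets $Q$ of states and $M$ of messages, partial functions $\delta_s\colon Q\rightharpoonup M\times Q$ and $\delta_r\colon Q\times M\rightharpoonup Q$, and maps $\iota\colon\Sigma\to Q$ and $o\colon Q\to\{0,1\}$. It is a \emph{delayed-transmission protocol} if $\delta_r$ is total.
\end{definition}

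A QT protocol is a Petri protocol whose configurations are the multisets over $Q\cup M$. If $\delta_s(q)=(a,q')$, written $q\trans{a+}q'$, the net has the transition $(\multiset{q},\multiset{q',a})$. If $\delta_r(q,a)=q'$, written $q\trans{a-}q'$, it has the transition $(\multiset{q,a},\multiset{q'})$. The configuration $I(v)$ has one agent in $\iota(\sigma)$ for each occurrence of $\sigma$ in $v$, and no messages. The set $\Con_b$ contains the configurations that have at least one agent, and in which all agents are in states with output $b$. The other five models of \cite{AAER07} are Petri protocols in the same way.

\begin{example}\label{ex:running}
Let $\PP_1$ have states $p,q$ with outputs $o(p)=0$ and $o(q)=1$, input state $p$, and transitions $p\trans{a+}p$ and $p\trans{a-}q$. (This protocol appears in \cite[Section~7.3]{EJRW21}.) From every reachable configuration all agents can move to $q$, where they stay. However, each agent receives at most one message. So the execution in which an agent sends forever and nobody receives has an empty limit. It is fair and converges to $0$, and $\PP_1$ is not well specified.

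Let $\PP_2$ be the result of adding $q\trans{a-}q$. Now the configuration with all agents in $q$ and no messages belongs to the limit of every execution from an input, and $\PP_2$ computes the constant $1$.
\end{example}

\subsection{Fast-growing bounds}\label{sec:known}

Let $F_0(x)=x+1$ and $F_{k+1}(x)=F_k^{x+1}(x)$, where the exponent denotes iteration. \ACK\ is the class of problems decidable in time $F_{p(n)}(p(n))$ for some primitive recursive $p$, and hardness refers to primitive recursive reductions \cite{Schmitz16}.

For nets of dimension $d$, we say that a quantity is \emph{tame in} $n\geq d$ if it is at most $F_{d+c}(n)$, for a constant $c$ that does not depend on the instance, on $d$, or on $n$. Elementary functions of $n$ are tame. Since $F_k^{d+1}(n)\leq F_{k+1}(n)$, we can compose tame bounds, and even iterate a tame bound $d+1$ times, and the result is still tame. We do so without further mention.

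\begin{theorem}[Leroux and Schmitz \cite{LS19}]\label{thm:reach}
Let $X,Y\subseteq\N^d$ be Presburger sets, and let $n$ bound $|\NN|$ and the sizes of their formulas. If $Y$ is reachable from $X$, then $C\trans{w}C'$ for some $C\in X$ and $C'\in Y$ with $\norm{C}$ and $|w|$ tame in $n$. In particular, whether $Y$ is reachable from $X$ can be decided in time tame in $n$.
\end{theorem}

In \cite[Section~5]{LS19} this bound on runs is proved for two configurations of a vector addition system with states (VASS). The version above follows by writing $X$ and $Y$ as unions of linear sets, and adding control states that generate an element of $X$ at the start and subtract an element of $Y$ at the end.

\begin{corollary}\label{cor:short}
Let $\mu$ be an $\omega$-configuration, let $Z\subseteq\Z^d$ be a Presburger set, and let $n$ bound $|\NN|$, $\norm{\mu}$ and the size of the formula. If some word with effect in $Z$ is enabled at $\mu$, then there is such a word of length tame in $n$.
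\end{corollary}
\begin{proof}
Let $e$ be the indicator vector of $\Omega(\mu)$, and let $\mu_0$ be $\mu$ with $\omega$ replaced by $0$. Add a coordinate that no transition touches. By \eqref{eq:finite}, the words in question are those that lead from $\{(\mu_0+ye,y)\mid y\in\N\}$ to $\{(C,y)\mid C-\mu_0-ye\in Z\}$. Apply Theorem~\ref{thm:reach}.
\end{proof}

\begin{theorem}[\cite{FFSS11,SS11}]\label{thm:bad}
Let $n\geq d$, and let $x_0,\ldots,x_\ell\in\N^d$ satisfy $\norm{x_i}\leq(i+1)n$ for all $i$, and $x_i\not\leq x_j$ for all $i<j$. Then $\ell$ is tame in $n$.
\end{theorem}

\begin{theorem}[Leroux \cite{Ler22}]\label{thm:mutual}
Given a Petri net, one can compute in elementary time a Presburger formula for the mutual reachability relation $\{(C,C')\mid C\trans{*}C'\trans{*}C\}$.
\end{theorem}

A configuration is bottom iff its mutual reachability class is closed under single steps. So a Presburger formula for $\Bottom$ can also be computed in elementary time.

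\section{Fair Executions: The Lasso Theorem}\label{sec:lasso}

In this section and the next two we fix a Petri net $\NN$ of dimension $d$. Our goal is to describe the configurations from which some fair execution visits a given set $B$ infinitely often. We call an execution \emph{escaping} if its limit is empty.

\begin{lemma}\label{lem:dichotomy}
Some fair execution from $C_0$ visits $B$ infinitely often iff $B\cap\Bottom$ is reachable from $C_0$, or some escaping execution from $C_0$ visits $B$ infinitely often.
\end{lemma}
\begin{proof}
($\Rightarrow$) Assume that the fair execution is not escaping, and let $D$ belong to its limit. The limit is closed under reachability, so $D$ and all configurations reachable from it are visited infinitely often. Hence all of them can reach $D$, and so they are bottom configurations. One of them belongs to $B$.

($\Leftarrow$) Escaping executions are fair. If $C_0\trans{*}C\in B\cap\Bottom$, list the configurations reachable from $C$ in a sequence in which each of them appears infinitely often. They are mutually reachable, so an execution from $C_0$ can visit them in this order. It is fair and visits $C$ infinitely often.
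\end{proof}

It remains to understand escaping executions, and it suffices to do so for a linear set $B=A+L$. We fix the monoid $L$.

\begin{definition}
A \emph{pump} at an $\omega$-configuration $\mu$ is a word enabled at $\mu$ whose effect belongs to $L$. We let $P(\mu)$ be the set of effects of the pumps at $\mu$, and $V(\mu)$ the subspace of $\Q^d$ spanned by $P(\mu)$. A configuration $C$ is \emph{$L$-escaping} if no configuration is reachable from all of the configurations $C+\Gamma$ with $\Gamma\in P(C)$. The set of $L$-escaping configurations is denoted $\Esc_L$.
\end{definition}

Since $L\subseteq\N^d$, pumps can be concatenated, and so $P(\mu)$ is a monoid. Moreover, $\mu\leq\mu'$ implies $P(\mu)\subseteq P(\mu')$.

The monoid $P(C)$ may be complicated. The next lemma shows that a single ray inside it is enough to tell whether $C$ is $L$-escaping. Intuitively, whichever pump has been used, the other pumps can be used to get back to this ray.

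\begin{lemma}\label{lem:ray}
Let $\Delta_1,\ldots,\Delta_k\in P(C)$ span $V(C)$, and let $\Delta=\Delta_1+\cdots+\Delta_k$. Then $C\in\Esc_L$ iff no configuration is reachable from $C+j\Delta$ for infinitely many $j\in\N$.
\end{lemma}
\begin{proof}
Since $j\Delta\in P(C)$, a configuration reachable from all $C+\Gamma$ is reachable from all $C+j\Delta$. Conversely, let $D$ be reachable from $C+j\Delta$ for infinitely many $j$, and let $\Gamma\in P(C)$. Write $\Gamma=\sum_i a_i\Delta_i$ with $a_i\in\Q$. Choose an integer $K\geq1$ such that all $Ka_i$ are integers, and then $j$ such that $j\geq Ka_i$ for all $i$ and $C+j\Delta\trans{*}D$. We have
\[
j\Delta-\Gamma=(K-1)\Gamma+\sum_{i=1}^k(j-Ka_i)\Delta_i\ \in\ P(C)\ \subseteq\ P(C+\Gamma).
\]
So $C+\Gamma\trans{*}C+j\Delta\trans{*}D$.
\end{proof}

\begin{theorem}[Lasso]\label{thm:lasso}
Some escaping execution from $C_0$ visits $A+L$ infinitely often iff $(A+L)\cap\Esc_L$ is reachable from $C_0$.
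\end{theorem}
\begin{proof}
($\Leftarrow$) Let $C_0\trans{*}C\in(A+L)\cap\Esc_L$. Choose $\Delta$ as in Lemma~\ref{lem:ray}, and a pump $\pi$ at $C$ with effect $\Delta$. The execution that goes to $C$ and then repeats $\pi$ forever visits all the configurations $C+j\Delta$, which belong to $A+L$. Its limit is empty by the lemma.

($\Rightarrow$) Let $z_1,\ldots,z_s$ generate $L$. Write each configuration of $A+L$ that occurs in the execution as $A+\sum_l a_lz_l$ with $a\in\N^s$. By Dickson's Lemma there are times $i_0<i_1<\cdots$ at which $A+L$ is visited and the coefficient vectors are nondecreasing. Let $C=C_{i_0}$. For every $j$ we have $C\trans{*}C_{i_j}$ and $C_{i_j}-C\in L$, and so $C_{i_j}-C\in P(C)$. A configuration reachable from all $C+\Gamma$ with $\Gamma\in P(C)$ would therefore belong to the limit, which is empty. So $C\in\Esc_L$.
\end{proof}

\section{Undoing Growth: The Draining and Shortening Theorems}\label{sec:drain}

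Lemma~\ref{lem:ray} leads to the following question: is some fixed configuration reachable from infinitely many points of the ray $C+\N\Delta$? Section~\ref{sec:draining} shows that a positive answer is witnessed by a single word. Sections~\ref{sec:graph} and~\ref{sec:shortening} bound the length of this word, which makes the question decidable.

\subsection{Draining Theorem}\label{sec:draining}

A \emph{rational path} is a sequence $u_0,\ldots,u_r$ of vectors of $\Q_{\geq0}^d$. Its \emph{steps} are the differences $u_i-u_{i-1}$.

\begin{definition}
A word $w$ \emph{drains} $\Delta\in\N^d$ if there is a factorization $w=\theta_1\cdots\theta_r$, and there are \emph{weights} $\lambda_1,\ldots,\lambda_r\in\Q_{\geq0}$, such that the vectors
\[
u_i=\Delta+\lambda_1\eff(\theta_1)+\cdots+\lambda_i\eff(\theta_i)\qquad(0\leq i\leq r)
\]
form a rational path ending in $u_r=0$.
\end{definition}

Intuitively, in order to remove $j\Delta$ we repeat the factor $\theta_i$ an additional $j\lambda_i$ times. Factors of weight $0$ are executed only once, and serve to enable the others. Whether $w$ drains $\Delta$ can be checked by solving one linear program for each factorization into nonempty words.

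\begin{example}
Consider the protocols of Example~\ref{ex:running}, with $L=\N^3$ and $C=\multiset{p,p}$. In both, $P(C)$ consists of the multiples of $\Delta=\multiset{a}$. In $\PP_2$, the word consisting of $p\trans{a-}q$ with weight $0$, followed by $q\trans{a-}q$ with weight $1$, drains $\Delta$. In $\PP_1$ no word does. Indeed, transitions preserve the number of agents, so all $u_i$ must vanish on $p$ and $q$. Hence no factor of positive weight contains $p\trans{a-}q$, which is the only transition that removes a message.
\end{example}

The proof of the next theorem uses the embedding of runs due to Jan\v{c}ar \cite{Jan90} and Leroux \cite{Ler11}.

\begin{theorem}[Draining]\label{thm:draining}
Let $C,\Delta\in\N^d$. Some configuration is reachable from $C+j\Delta$ for infinitely many $j$ iff some word that drains $\Delta$ is enabled at $C+\omega\Delta$.
\end{theorem}
\begin{proof}
($\Leftarrow$) Let $w=\theta_1\cdots\theta_r$ be such a word, with weights $\lambda_i$ and rational path $u_0,\ldots,u_r$. By \eqref{eq:finite}, for some $j_0$ there is a run
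\[
C+j_0\Delta=D_0\trans{\theta_1}D_1\trans{\theta_2}\cdots\trans{\theta_r}D_r.
\]
Let $j\in\N$ be such that all $j\lambda_i$ are integers. For $0\leq l\leq j\lambda_i$, the integer vector $ju_{i-1}+l\,\eff(\theta_i)$ lies on the segment from $ju_{i-1}$ to $ju_i$, and so it is nonnegative. Hence $\theta_i$ is enabled at $D_{i-1}+ju_{i-1}+l\,\eff(\theta_i)$. It follows that $\theta_i^{j\lambda_i+1}$ leads from $D_{i-1}+ju_{i-1}$ to $D_i+ju_i$. Concatenating these runs yields $C+(j_0+j)\Delta\trans{*}D_r$, and there are infinitely many choices for $j$.

($\Rightarrow$) For infinitely many $j$, fix a run from $C+j\Delta$ to the same configuration $D$. View a run $D_0\trans{t_1}\cdots\trans{t_r}D_r$ as the word $(D_0,t_1)\cdots(D_{r-1},t_r)$ over $\N^d\times T$, where letters are ordered by $\leq$ on configurations and equality on transitions. By Dickson's and Higman's Lemmas, there are $j<j'$ such that the run for $j$, say the one just displayed, embeds into the run for $j'$. So the latter executes a word
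\[
w=\theta_0\,t_1\,\theta_1\cdots t_r\,\theta_r,
\]
and its configuration $D_i'$ just before $t_i$ satisfies $D_i'\geq D_{i-1}$. Subtracting the two runs gives
\begin{align*}
(j'-j)\Delta+\eff(\theta_0\cdots\theta_{i-1})&=D_i'-D_{i-1}\geq0\qquad(1\leq i\leq r),\\
(j'-j)\Delta+\eff(\theta_0\cdots\theta_r)&=D-D=0.
\end{align*}
Thus $w$ drains $\Delta$, with weight $1/(j'-j)$ on each $\theta_i$ and weight $0$ on each $t_i$. It is enabled at $C+j'\Delta\leq C+\omega\Delta$.
\end{proof}

The rest of the section proves the following bound. We state it for arbitrary $\omega$-configurations, which is essential in Section~\ref{sec:core}.

\begin{theorem}[Shortening]\label{thm:shortening}
Let $\mu$ be an $\omega$-configuration, let $\Delta\in\N^d$ satisfy $\supp(\Delta)\subseteq\Omega(\mu)$, and let $n$ bound $|\NN|$, $\norm{\mu}$ and $\norm{\Delta}$. If some word that drains $\Delta$ is enabled at $\mu$, then there is such a word of length tame in $n$.
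\end{theorem}

\subsection{An auxiliary graph}\label{sec:graph}

Fix $\mu$, $\Delta$ and $n$ as in the theorem. We use a variant of the coverability graph of Karp and Miller \cite{KM69}, in which we accelerate whenever this is possible.

An \emph{acceleration} at an $\omega$-configuration $\nu$ is a word $\alpha$ enabled at $\nu$ whose effect is nonnegative on all coordinates outside $\Omega(\nu)$, and positive on at least one of them. We let $\nu^\alpha$ be the result of putting $\omega$ on the coordinates of $\nu$ where the effect is positive. If there is no acceleration at $\nu$, then $\nu$ is \emph{saturated}.

The graph $G$ consists of the $\omega$-configurations reachable from the root $\mu$ along the following edges.
\begin{itemize}
\item A saturated $\nu$ has a \emph{transition edge} labeled $t$ to $\nu+\eff(t)$, for each $t$ enabled at $\nu$.
\item Every other $\nu$ has exactly one outgoing edge, an \emph{acceleration edge} to $\nu^\alpha$, where $\alpha$ is a fixed shortest acceleration at $\nu$.
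\end{itemize}
Transition edges preserve $\Omega$, and acceleration edges strictly enlarge it. So a path contains at most $d$ acceleration edges, and a closed walk contains none. The effect of a closed walk is the effect of its label.

\begin{lemma}\label{lem:graphsize}
The size of $G$ and the lengths of the accelerations it uses are tame in $n$.
\end{lemma}
\begin{proof}
Let $\nu_0,\nu_1,\ldots$ be a path from the root without repeated nodes. We have $\norm{\nu_i}\leq(i+1)n$. Split the path into at most $d+1$ segments on which $\Omega$ is constant. Suppose that $\nu_i\leq\nu_j$ for some $i<j$ in the same segment. Then the labels between them form an acceleration at $\nu_i$. This is impossible, because a transition edge leaves $\nu_i$. So Theorem~\ref{thm:bad} applies to each segment, after replacing $\omega$ by $0$, with the parameter $(h+1)n$ if the segment starts at position $h$. By iterating its bound $d+1$ times we find that the path has tame length. Hence all nodes have tame norm, and $G$ has tame size. The bound on the accelerations follows from Corollary~\ref{cor:short}.
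\end{proof}

\begin{lemma}\label{lem:trace}
Assume that a word draining $\Delta$ is enabled at $\mu$. Then there are distinct strongly connected components $S_1,\ldots,S_s$ of $G$, each reachable from the previous one, and rational paths $\rho_1,\ldots,\rho_s$ such that:
\begin{itemize}
\item the concatenation of $\rho_1,\ldots,\rho_s$ is a rational path from $\Delta$ to $0$; and
\item every step of $\rho_j$ is a nonnegative multiple of the effect of a closed walk in $S_j$.
\end{itemize}
\end{lemma}
\begin{proof}
Let the word be $\theta_1\cdots\theta_r$, with weights $\lambda_i$ and rational path $u_0,\ldots,u_r$. We construct a path of $G$ that passes through saturated nodes $\nu_0,\ldots,\nu_r$ satisfying
\[
\nu_i\geq\mu+\eff(\theta_1\cdots\theta_i)\qquad\text{and}\qquad\supp(u_i)\subseteq\Omega(\nu_i).
\]
To get $\nu_0$, follow acceleration edges from the root for as long as possible. Assume that $\nu_{i-1}$ has been constructed. By the first condition it enables $\theta_i$. We consider two cases.

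\smallskip\noindent\emph{Case $\lambda_i=0$.} Read $\theta_i$ letter by letter, and after each letter follow acceleration edges for as long as possible. Let $\nu_i$ be the node reached. Both conditions hold, since acceleration edges only increase nodes and $u_i=u_{i-1}$.

\smallskip\noindent\emph{Case $\lambda_i>0$.} Outside $\Omega(\nu_{i-1})$ the vector $u_{i-1}$ vanishes, and so there $\eff(\theta_i)$ equals $u_i/\lambda_i\geq0$. Since $\nu_{i-1}$ is saturated, both $\eff(\theta_i)$ and $u_i$ vanish outside $\Omega(\nu_{i-1})$. So $\nu_{i-1}\trans{\theta_i}\nu_{i-1}$, and $\nu_i=\nu_{i-1}$ satisfies both conditions. All $\omega$-configurations on this run are saturated. Indeed, if $\theta_i=\theta'\theta''$ and $\alpha$ is an acceleration at $\nu_{i-1}+\eff(\theta')$, then $\theta'\alpha\theta''$ is an acceleration at $\nu_{i-1}$. Hence $\theta_i$ labels a closed walk of $G$ at $\nu_{i-1}$.

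\smallskip Let $S_1,\ldots,S_s$ be the components containing $\nu_0,\ldots,\nu_r$, in this order. Delete the steps of weight $0$ from $u_0,\ldots,u_r$, and group the others by component.
\end{proof}

\subsection{Proof of the Shortening Theorem}\label{sec:shortening}

The paths $\rho_j$ may have any number of steps. The following lemma replaces each of them by $3d$ steps, at the price of giving up nonnegativity in the middle third. The idea of opening up the support from both ends comes from the analysis of continuous Petri nets by Fraca and Haddad \cite{FH15}.

\begin{lemma}\label{lem:normal}
Let $u_0,\ldots,u_r$ be a rational path. There are vectors $y_0,\ldots,y_{3d}\in\Q^d$ with $y_0=u_0$ and $y_{3d}=u_r$, and a set $X$ of coordinates, such that every difference $y_l-y_{l-1}$ is zero or a positive multiple of a step of the path, and:
\begin{itemize}
\item[(a)] $y_l\geq0$ for all $l\leq d$ and all $l\geq2d$;
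\item[(b)] $\supp(y_d)=\supp(y_{2d})=X$, and $\supp(y_l-y_{l-1})\subseteq X$ for all $l$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $z_i=u_i-u_{i-1}$, let $X_i=\supp(u_0)\cup\cdots\cup\supp(u_i)$, and let $X=X_r$. All $z_i$ have their support in $X$.

At most $d$ indices $i\geq1$ satisfy $X_i\neq X_{i-1}$. Starting with $y=u_0$, we process them in increasing order. When $i$ is processed, $y$ is nonnegative and has support $X_{i-1}$. The vector $z_i$ is positive on $X_i\setminus X_{i-1}$ and zero outside $X_i$. So, for a small enough rational $\varepsilon_i\in(0,1/2]$, the vector $y+\varepsilon_iz_i$ is nonnegative and has support $X_i$. We take it as the next $y$. Set $\varepsilon_i=0$ for the other indices. After padding with zero steps we obtain nonnegative vectors $y_0,\ldots,y_d$ such that $y_d=u_0+\sum_i\varepsilon_iz_i$ has support $X$.

The same construction on the reversed path gives nonnegative vectors $y_{3d},\ldots,y_{2d}$ such that $y_{2d}=u_r-\sum_i\varepsilon_i'z_i$ has support $X$, where $0\leq\varepsilon'_i\leq1/2$. Then
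\[
y_{2d}-y_d=\sum_{i=1}^r(1-\varepsilon_i-\varepsilon_i')z_i
\]
is a nonnegative combination of the $z_i$. By Carath\'eodory's Theorem it is a nonnegative rational combination of at most $d$ of them. These give the steps from $y_d$ to $y_{2d}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shortening}]
Take $S_j$ and $\rho_j$ from Lemma~\ref{lem:trace}. We proceed in four steps.

\smallskip\noindent\textbf{Few closed walks.} Apply Lemma~\ref{lem:normal} to each $\rho_j$, obtaining vectors $y_{j,0},\ldots,y_{j,3d}$ and a set $X_j$. For a function $f$ from the edges of $S_j$ to $\Q$, let $\eff(f)=\sum_ef(e)\eff(e)$. Each difference $y_{j,l}-y_{j,l-1}$ equals $\eff(f_{j,l})$, where $f_{j,l}$ is a nonnegative multiple of the function that counts the edges of some closed walk in $S_j$. So $f_{j,l}$ is a circulation, meaning that inflow equals outflow at each node, and its support is empty or strongly connected.

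\smallskip\noindent\textbf{Short closed walks.} Consider the following system, whose unknowns are a number $k$, the values $f_{j,l}(e)$, and the entries of the $y_{j,l}$:
\begin{itemize}
\item $y_{1,0}=k\Delta$, $\ y_{j+1,0}=y_{j,3d}$, $\ y_{j,l}-y_{j,l-1}=\eff(f_{j,l})$, and each $f_{j,l}$ is a circulation;
\item each unknown, and each entry of each $\eff(f_{j,l})$, has the same sign (negative, zero or positive) as it has for the values just constructed, with $k=1$.
\end{itemize}
This is a solvable system of homogeneous equations and strict inequalities, of size polynomial in $n$ and the size of $G$. By homogeneity we can replace ``$>0$'' by ``$\geq1$''. The resulting system has a rational solution of polynomial bit size \cite[Chapter~10]{Sch86}. Clearing denominators gives an integer solution whose entries are tame in $n$, by Lemma~\ref{lem:graphsize}. From now on $k$, $f_{j,l}$ and $y_{j,l}$ refer to this solution.

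Properties (a) and (b) and the equation $y_{s,3d}=0$ only depend on signs, and so they still hold. The support of $f_{j,l}$ has not changed either. By Euler's Theorem, $f_{j,l}$ counts the edges of a closed walk $\gamma_{j,l}$ in $S_j$, possibly empty, and this walk has tame length.

\smallskip\noindent\textbf{Restoring nonnegativity.} Let $H\geq1$ be a tame integer bound on all $\norm{\eff(\gamma_{j,l})}$, and let $K=dH$. For each $j$, form the following list of weighted walks:
\begin{itemize}
\item $\gamma_{j,1},\ldots,\gamma_{j,d}$, each with weight $1$;
\item $K$ rounds, each consisting of $\gamma_{j,d+1},\ldots,\gamma_{j,2d}$ with weight $1/K$;
\item $\gamma_{j,2d+1},\ldots,\gamma_{j,3d}$, each with weight $1$.
\end{itemize}
We claim that the weighted effects are the steps of a rational path from $y_{j,0}$ to $y_{j,3d}$. For the first and last parts this is (a). At the start of a round the current vector is a convex combination of $y_{j,d}$ and $y_{j,2d}$. These are nonnegative integer vectors with support $X_j$, so the current vector is at least $1$ on $X_j$ and zero elsewhere. During the round it changes by at most $dH/K=1$ on $X_j$, and by (b) it does not change elsewhere. This proves the claim.

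Concatenate the lists and divide all weights by $k$. We obtain a rational path from $\Delta$ to $0$. Join the root to the first walk, and each walk to the next, by shortest paths of $G$, and give these paths weight $0$. The result is a path $\gamma$ from the root, of tame length, all of whose acceleration edges lie in parts of weight $0$.

\smallskip\noindent\textbf{Removing acceleration edges.} We traverse $\gamma$ backwards, and maintain a word $w$, initially empty, that is enabled at the current node. At a transition edge we prepend its label. At an acceleration edge from $\nu$ to $\nu^\alpha$ we prepend $\alpha^J$, where $J=|\NN|\cdot|w|$. The word $\alpha^J$ is enabled at $\nu$. It leads to an $\omega$-configuration that agrees with $\nu^\alpha$ outside $\Omega(\nu^\alpha)$ and is at least $J$ on $\Omega(\nu^\alpha)$. So $\alpha^Jw$ is enabled at $\nu$ by \eqref{eq:finite}.

The final word is enabled at $\mu$. It drains $\Delta$, because only factors of weight $0$ have been modified. Each of the at most $d$ acceleration edges multiplies the length by at most $1+|\NN|\cdot|\alpha|$, and so the length is tame by Lemma~\ref{lem:graphsize}.
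\end{proof}

\section{Escaping Configurations: The Counting and Core Theorems}\label{sec:core}

The results so far allow us to decide whether one configuration is $L$-escaping. Since infinitely many configurations may be reachable, we need a finite description of the whole set $\Esc_L$. Following \cite{EJRW21}, a \emph{cube} is a set $\{C\in\N^d\mid A\leq C\leq\mu\}$, where $A$ is a configuration and $\mu$ is an $\omega$-configuration, and a \emph{counting set} is a finite union of cubes.

\begin{example}
In general $\Esc_L$ is neither upward nor downward closed. Let $L=\N^d$, and consider a QT protocol with states $p,q,r$ whose only transitions are $p\trans{a+}p$ and $r\trans{a-}r$. Then $\multiset{q,q}$ is not $L$-escaping, $\multiset{q,q,p}$ is, and $\multiset{q,q,p,r}$ is not. A larger configuration enables more pumps, but also more draining words.
\end{example}

Let $n$ bound $|\NN|$ and the number and norms of the generators of $L$.

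\begin{lemma}\label{lem:cube}
There is a constant $c$ such that the function $g=F_{d+c}$ has the following property. Let $x\geq n$, let $\mu$ be an $\omega$-configuration with $\norm{\mu}\leq x$, and consider the cube
\[
\mathcal{C}(\mu,x)=\{C\in\N^d\mid C\text{ agrees with }\mu\text{ outside }\Omega(\mu),\text{ and is at least }g(x)\text{ on }\Omega(\mu)\}.
\]
Then $\mathcal{C}(\mu,x)$ is either contained in $\Esc_L$ or disjoint from it. Which case holds can be decided in time tame in $x$.
\end{lemma}
\begin{proof}
We choose pumps $\pi_1,\ldots,\pi_k$ at $\mu$ one after the other. As long as the effects chosen so far span a proper subspace $W$ of $V(\mu)$, we add a shortest pump whose effect lies in $L\setminus W$. Gaussian elimination describes $W$ by linear equations. So $L\setminus W$ has a Presburger formula of size polynomial in $n$ and the lengths of the previous pumps, and Corollary~\ref{cor:short} bounds the length of the new pump. Since $k\leq d$, all $\pi_i$ have length tame in $x$.

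Let $\Delta=\eff(\pi_1)+\cdots+\eff(\pi_k)$. If some word that drains $\Delta$ is enabled at $\mu+\omega\Delta$, let $w$ be a shortest one. By the Shortening Theorem its length is tame in $x$. Choose $c$ so large that $g(x)$ is always at least $|\NN|$ times the length of each of $\pi_1,\ldots,\pi_k$ and $w$.

Let $C\in\mathcal{C}(\mu,x)$. By \eqref{eq:finite}, all $\pi_i$ are pumps at $C$. Since $C\leq\mu$, we have $V(C)\subseteq V(\mu)$, and so their effects span $V(C)$. By Lemma~\ref{lem:ray} and the Draining Theorem, $C\in\Esc_L$ iff no word that drains $\Delta$ is enabled at $C+\omega\Delta$. If $w$ exists, then it is enabled at $C+\omega\Delta$ by \eqref{eq:finite}, and so $C\notin\Esc_L$. If $w$ does not exist, then $C\in\Esc_L$, because $C+\omega\Delta\leq\mu+\omega\Delta$. In both cases the answer is independent of $C$.

To find the $\pi_i$ and to decide whether $w$ exists, it suffices to inspect all words of length at most $g(x)$. This takes time tame in $x$.
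\end{proof}

\begin{theorem}[Counting]\label{thm:counting}
$\Esc_L$ is a counting set, and a list of cubes whose union is $\Esc_L$ can be computed in time tame in $n$.
\end{theorem}
\begin{proof}
Let $x_0=n$ and $x_{i+1}=g(x_i)$. Let $C$ be any configuration. The $d+1$ intervals $(x_i,x_{i+1}]$ with $0\leq i\leq d$ are disjoint, so one of them contains no entry of $C$. For this $i$, let $\mu$ be the result of replacing all entries of $C$ larger than $x_i$ by $\omega$. Then $\norm{\mu}\leq x_i$ and $C\in\mathcal{C}(\mu,x_i)$.

So the cubes $\mathcal{C}(\mu,x_i)$ with $0\leq i\leq d$ and $\norm{\mu}\leq x_i$ cover $\N^d$. Since $x_{d+1}$ is tame in $n$, so are their number and their sizes. By Lemma~\ref{lem:cube}, $\Esc_L$ is the union of some of them, and we can determine which ones.
\end{proof}

We can now reduce the search for a fair execution to a reachability question.

\begin{theorem}[Core]\label{thm:core}
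Let $B\subseteq\N^d$ be a Presburger set, and let $n$ bound $|\NN|$ and the size of its formula. One can compute, in time tame in $n$, a formula for a Presburger set $\Core(B)$ such that for every configuration $C_0$:
\begin{center}
some fair execution from $C_0$ visits $B$ infinitely often \ iff \ $\Core(B)$ is reachable from $C_0$.
\end{center}
\end{theorem}
\begin{proof}
Write $B=\bigcup_j(A_j+L_j)$ as a finite union of linear sets, and define
\[
\Core(B)=(B\cap\Bottom)\ \cup\ \bigcup_j\big((A_j+L_j)\cap\Esc_{L_j}\big).
\]
An execution visits $B$ infinitely often iff it visits some $A_j+L_j$ infinitely often. So the equivalence follows from Lemma~\ref{lem:dichotomy} and the Lasso Theorem. A formula for $\Core(B)$ is provided by Theorem~\ref{thm:mutual} and the Counting Theorem.
\end{proof}

\section{Complexity of Correctness and Well-Specification}\label{sec:complexity}

\subsection{Verification of Petri Protocols is in \ACK}

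\begin{theorem}\label{thm:upper}
The correctness, single-instance correctness, and well-specification problems for Petri protocols are in \ACK. They are primitive recursive for every fixed dimension.
\end{theorem}
\begin{proof}
For $b\in\{0,1\}$, let $R_b=\Core(\N^d\setminus\Con_b)$. An execution fails to converge to $b$ iff it visits $\N^d\setminus\Con_b$ infinitely often. By the Core Theorem, the protocol outputs $b$ on $v$ iff $R_b$ is not reachable from $I(v)$. This reduces single-instance correctness to one reachability question.

The protocol computes $\varphi$ iff, for both values of $b$, the set $R_b$ is not reachable from the Presburger set $I(\varphi^{-1}(b))$.

The protocol is not well specified iff there is an input $v$ such that both $R_0$ and $R_1$ are reachable from $I(v)$. This holds iff $R_0\times R_1$ is reachable from $\{(C,C)\mid C\in I(\Pop(\Sigma))\}$ in the net of dimension $2d$ that consists of two independent copies of the given one.

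Let $n$ be the size of the instance with numbers written in unary. By the Core Theorem and Theorem~\ref{thm:reach}, there is a constant $c$ such that the first two problems are decided in time $F_{d+c}(n)$, and the third in time $F_{2d+c}(n)$. Binary encoding only increases $n$ exponentially.
\end{proof}

\begin{remark}
For decidability, the proof only needs that $I$ maps Presburger sets effectively to Presburger sets. So the general theorem of \cite[Section~7.2]{EJRW21}, on protocols whose steps are generated by a vector addition system and which are input- and output-Presburger, holds without the assumption that the protocol is well-behaved. One can also decide whether a Petri protocol has an escaping execution from some input: by the Lasso Theorem, this is the case iff $\Esc_{\N^d}$ is reachable from $I(\Pop(\Sigma))$.
\end{remark}

\subsection{Verification of QT Protocols is \ACK-hard}

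The lower bounds for correctness are known. In \cite[Section~7.1]{EJRW21}, non-reachability in unary VASS is reduced in polynomial time to single-instance correctness of DT protocols, and also to the question whether a DT protocol computes the constant predicate $1$. VASS reachability is \ACK-hard \cite{CO21,Ler21}, and DT protocols are QT protocols. It remains to treat well-specification.

\begin{lemma}\label{lem:ws}
Given a DT protocol $\PP$, one can construct in polynomial time a DT protocol $\PP'$ that is well specified iff $\PP$ computes the constant $1$.
\end{lemma}
\begin{proof}
Add states $\top$ and $s_\sigma$ for $\sigma\in\Sigma$, all with output $1$, and messages $\mathit{start}$ and $\mathit{stop}$. The new initial state for $\sigma$ is $s_\sigma$. The new send transitions are $s_\sigma\trans{\mathit{start}+}\iota(\sigma)$ and $\top\trans{\mathit{stop}+}\top$. An agent in a new state moves to $\top$ when it receives any message. An agent in an old state keeps its state when it receives $\mathit{start}$, and moves to $\top$ when it receives $\mathit{stop}$.

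Every fair execution of a DT protocol contains a bottom configuration \cite[Section~2.6]{EJRW21}, and so it is not escaping. By Lemma~\ref{lem:dichotomy}, a DT protocol outputs $1$ on $v$ iff all bottom configurations reachable from its initial configuration for $v$ lie in $\Con_1$. For $\PP'$, these configurations are of two kinds.
\begin{itemize}
\item Some agent is in $\top$. It can attract all other agents to $\top$, and no agent ever leaves $\top$. Since the configuration is bottom, all agents are in $\top$, and it lies in $\Con_1$.
\item No agent is in $\top$. Then $\mathit{stop}$ has never been sent. Since the configuration is bottom, it has no agent in any $s_\sigma$, and hence no $\mathit{start}$ message. Deleting the steps that involve $\mathit{start}$ shows that it is a bottom configuration of $\PP$ reachable from $I(v)$. Conversely, $\PP'$ reaches every such configuration, by first sending and then consuming all $\mathit{start}$ messages.
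\end{itemize}
So $\PP'$ computes the constant $1$ iff $\PP$ does. Finally, every input has at least two agents, and one of them can receive the $\mathit{start}$ message of another before sending its own. Thus, on every input, some fair execution of $\PP'$ converges to $1$. It follows that $\PP'$ is well specified iff it computes the constant $1$.
\end{proof}

Together with Theorem~\ref{thm:upper}, this completes the proof of Theorem~\ref{thm:main}.

\section{Related models and approaches}\label{sec:related}

The reduction of correctness to the reachability of bottom configurations is due to Esparza, Ganty, Leroux and Majumdar \cite{EGLM17}, and was extended to well-behaved protocols in \cite{EJRW21}. It corresponds to the term $B\cap\Bottom$ of our core. The remaining terms, which account for escaping executions, are the contribution of this paper.

Jan\v{c}ar and Leroux \cite{JL24} proved that it is \ACK-complete to decide whether a semilinear set $H$ is a home space, that is, whether $H$ can be reached from every reachable configuration. They construct semilinear \emph{non-reachability cores}, and the name and form of our Core Theorem follow theirs. Their result decides whether a QT protocol can always still reach a stable consensus with the right value. For well-behaved protocols this property is equivalent to correctness. For QT protocols it is not, as $\PP_1$ in Example~\ref{ex:running} shows.

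Fair non-termination of Petri nets has been classified for many notions of fairness by Howell, Rosier and Yen \cite{HRY91}; see also the survey \cite{EN94}. It is undecidable for strong fairness on transitions. It is decidable for $\infty$-fairness, which requires every transition that can always be enabled again to occur infinitely often. The latter resembles the condition studied here, but it quantifies over finitely many transitions instead of infinitely many configurations.

The question of Section~\ref{sec:drain} concerns the directions in which a reachability set can be pumped. Such directions have been studied by Hauschildt \cite{Hau90}, Leroux \cite{Ler11}, and Guttenberg, Czerwi\'nski and Lasota \cite{GCL25}, and the Draining Theorem is a simple instance of the pumping arguments of this line of work. We gave a direct treatment because we need a bound on witnesses that is uniform over all configurations below an $\omega$-configuration. The passage from $\omega$-configurations to a finite description in Section~\ref{sec:core} is in the spirit of Valk and Jantzen \cite{VJ85}, and the use of a gap between small and large entries is standard in the study of Petri nets.

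\section{Conclusion}

We have shown that correctness and well-specification of queued-transmission protocols are \ACK-complete. This fills the last gap in the classification of \cite{EJRW21}. Although the fair executions of these protocols behave very differently from those of the other five models, they do not make verification harder than it is for standard population protocols. The reason is that escaping executions can be replaced by lassos, and that the starting points of their loops form a counting set.

Our results concern the fairness semantics. Under the probabilistic semantics considered in \cite{EJRW21}, correctness of queued-transmission protocols is undecidable. We also leave one quantitative question open. The bottom configurations of a net have a Presburger description of elementary size, while our bound for $\Esc_L$ is Ackermannian. We do not know whether it can be made elementary. This would not change the complexity of the verification problems, but it would confine their non-elementary part to the final reachability queries.

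\begin{thebibliography}{99}
\small
\bibitem{AADFP06} D.~Angluin, J.~Aspnes, Z.~Diamadi, M.~J. Fischer, and R.~Peralta. Computation in networks of passively mobile finite-state sensors. \emph{Distributed Computing}, 18(4), 2006.
\bibitem{AAER07} D.~Angluin, J.~Aspnes, D.~Eisenstat, and E.~Ruppert. The computational power of population protocols. \emph{Distributed Computing}, 20(4), 2007.
\bibitem{CO21} W.~Czerwi\'nski and \L.~Orlikowski. Reachability in vector addition systems is Ackermann-complete. In \emph{FOCS}, 2021.
\bibitem{Esp21} J.~Esparza. Population protocols: Beyond runtime analysis. In \emph{Reachability Problems}, 2021. arXiv:2108.13449.
\bibitem{EGLM17} J.~Esparza, P.~Ganty, J.~Leroux, and R.~Majumdar. Verification of population protocols. \emph{Acta Informatica}, 54(2), 2017.
\bibitem{EJRW21} J.~Esparza, S.~Jaax, M.~Raskin, and C.~Weil-Kennedy. The complexity of verifying population protocols. \emph{Distributed Computing}, 34(2), 2021. arXiv:1912.06578.
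\bibitem{EN94} J.~Esparza and M.~Nielsen. Decidability issues for Petri nets -- a survey. \emph{Journal of Information Processing and Cybernetics}, 30(3), 1994. arXiv:2411.01592.
\bibitem{FFSS11} D.~Figueira, S.~Figueira, S.~Schmitz, and Ph.~Schnoebelen. Ackermannian and primitive-recursive bounds with Dickson's Lemma. In \emph{LICS}, 2011.
\bibitem{FH15} E.~Fraca and S.~Haddad. Complexity analysis of continuous Petri nets. \emph{Fundamenta Informaticae}, 137(1), 2015.
\bibitem{GCL25} R.~Guttenberg, W.~Czerwi\'nski, and S.~Lasota. Reachability and related problems in vector addition systems with nested zero tests. arXiv:2502.07660, 2025.
\bibitem{Haase18} C.~Haase. A survival guide to Presburger arithmetic. \emph{ACM SIGLOG News}, 5(3), 2018.
\bibitem{Hau90} D.~Hauschildt. \emph{Semilinearity of the Reachability Set is Decidable for Petri Nets}. PhD thesis, University of Hamburg, 1990.
\bibitem{HRY91} R.~R. Howell, L.~E. Rosier, and H.-C. Yen. A taxonomy of fairness and temporal logic problems for Petri nets. \emph{Theoretical Computer Science}, 82(2), 1991.
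\bibitem{Jan90} P.~Jan\v{c}ar. Decidability of a temporal logic problem for Petri nets. \emph{Theoretical Computer Science}, 74(1), 1990.
\bibitem{JL24} P.~Jan\v{c}ar and J.~Leroux. On the home-space problem for Petri nets and its Ackermannian complexity. \emph{Logical Methods in Computer Science}, 20(4), 2024.
\bibitem{KM69} R.~M. Karp and R.~E. Miller. Parallel program schemata. \emph{Journal of Computer and System Sciences}, 3(2), 1969.
\bibitem{Ler11} J.~Leroux. Vector addition system reachability problem: A short self-contained proof. In \emph{POPL}, 2011.
\bibitem{Ler21} J.~Leroux. The reachability problem for Petri nets is not primitive recursive. In \emph{FOCS}, 2021.
\bibitem{Ler22} J.~Leroux. Compiling Petri net mutual reachability in Presburger. arXiv:2210.09931, 2022.
\bibitem{LS19} J.~Leroux and S.~Schmitz. Reachability in vector addition systems is primitive-recursive in fixed dimension. In \emph{LICS}, 2019. arXiv:1903.08575.
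\bibitem{Schmitz16} S.~Schmitz. Complexity hierarchies beyond Elementary. \emph{ACM Transactions on Computation Theory}, 8(1), 2016.
\bibitem{SS11} S.~Schmitz and Ph.~Schnoebelen. Multiply-recursive upper bounds with Higman's Lemma. In \emph{ICALP}, 2011.
\bibitem{Sch86} A.~Schrijver. \emph{Theory of Linear and Integer Programming}. Wiley, 1986.
\bibitem{VJ85} R.~Valk and M.~Jantzen. The residue of vector sets with applications to decidability problems in Petri nets. \emph{Acta Informatica}, 21, 1985.
\end{thebibliography}

\end{document}
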